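\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On Skyrmion semiclassical quantization in the presence of a pion condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Skyrmion is quantized at isospin chemical potential $\mu_I$ on both sides of the pion condensation transition. We derive a collective Hamiltonian that holds to leading order in the chiral and $1/N_c$ expansions for any ratio of $\mu_I$, $m_\pi$ and $M_\Delta-M_N$. For $|\mu_I|<m_\pi$ its levels are linear in $\mu_I$. For $|\mu_I|>m_\pi$ the condensate couples rotations to translations. We prove a necessary and sufficient condition, in closed form and including the whole baryon tower, for the lowest state of this Hamiltonian to have nonzero momentum. The onset is continuous, and the $\Delta$ affects its location at leading order. At large $N_c$ the lightest baryon in the condensate is a helicity $\pm1/2$ doublet of momentum $\frac32 g_A(\mu_I^2-m_\pi^4/\mu_I^2)^{1/2}$, and the soliton at fixed $\mu_I$ describes it correctly. We also obtain the classical energy through third chiral order, and an exact relation between the momentum of the soliton and the dipole moment of its Goldstone field. Baryons with nonzero momentum at the bottom of the band interact through a $1/r^3$ potential.
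\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a single Skyrmion \cite{Skyrme,ANW} at an isospin chemical potential $\mu_I$ large enough for charged pions to condense. There is a practical reason to study it. QCD with $\mu_I\neq0$ has no sign problem \cite{AKW,SS}, so the baryon spectrum in the condensate is one of the few properties of cold, dense matter for which a model can be compared with lattice simulations. Such a comparison requires a quantization of the model that remains valid in the condensate.

Cohen, Ponciano and Scoccola \cite{CPS} showed that even the normal phase needs care. If the soliton is minimized at fixed $\mu_I$ and then quantized, the nucleon energy comes out nonlinear in $\mu_I$ for $|\mu_I|<m_\pi$, which quantum mechanics forbids. With the help of a toy model they traced this to the fact that the soliton so obtained represents states with $I\sim N_c$. They left two problems open. The first is how to describe baryons for $|\mu_I|>m_\pi$. The second is how to treat the physical ordering $m_\pi<M_\Delta-M_N$, in which pions condense before any baryon levels cross.

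Most of what is known about the condensed phase comes from chiral perturbation theory. Son and Stephanov \cite{SS} found the leading rest energies of the nucleon and the $\Delta$. Bedaque, Buchoff and Tiburzi \cite{BBT} carried the nucleon energy to second order. Birse, Cohen and McGovern \cite{BCM} discovered, in a theory without the $\Delta$, that the minimum of the nucleon dispersion relation moves to nonzero momentum at $|\mu_I|\approx285$ MeV. Very recently Jinno and Hongo \cite{JH} coupled static nucleons to the superfluid phonon and found a $1/r^7$ force between the lightest ones; they left finite momentum for future work. On the soliton side, isospinning Skyrmions have been studied up to the threshold \cite{DHM,BKS,BHK}, and linked vortices carrying baryon number have been studied in the electromagnetically coupled condensate \cite{HNQ}. We know of no quantization of the Skyrmion in the condensate, and of no calculation of the dispersion relation there that includes the large $N_c$ tower.

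Here we solve both problems of Ref.~\cite{CPS} for $m_\pi$ and $\mu_I$ small on the hadronic scale. The central point is that the condensate turns part of $\mu_I$ into an axial chemical potential. This couples the orientation of the soliton to its velocity, so that rotations and translations have to be quantized together. The resulting Hamiltonian is Eq.~(\ref{H}). We determine exactly when its lowest state leaves zero momentum, Eq.~(\ref{crit}), and find its low-lying spectrum at large $N_c$, Eq.~(\ref{band}). The Hamiltonian is derived by a systematic expansion, with errors estimated by power counting. The criterion (\ref{crit}) is a rigorous statement about that Hamiltonian.

The paper is organized as follows. The next section identifies the quantum numbers that survive condensation. The collective Hamiltonian is derived in Sec.~\ref{model}. Section \ref{classical} treats the classical soliton beyond the collective approximation, and Sec.~\ref{spectrum} treats the quantum spectrum. The last section discusses the consequences and the limitations of the analysis.

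\section{The quantum mechanics of a baryon in the presence of a pion condensate}
\label{formal}

We work at zero temperature, without electromagnetism, and with $N_c$ odd. An isospin rotation reverses the sign of $\mu_I$, so we set $\mu\equiv\mu_I\ge0$. Energies are eigenvalues of $H_0-\mu I_3$, measured from the ground state with baryon number zero.

For $\mu<m_\pi$ that ground state is the ordinary vacuum. Every excitation has a definite $I_3$, and its energy is linear in $\mu$. For $\mu>m_\pi$ the symmetry generated by $I_3$ is spontaneously broken. The quantity $-\partial E/\partial\mu$ is then the excess isospin of the baryon together with the distortion of the condensate around it. It is not quantized, and nonlinearity is no longer a sign of error.

Translations and rotations remain unbroken. A baryon is therefore labeled by its momentum $\vec p$ and, for $p\neq0$, by its helicity $h=\pm\frac12,\pm\frac32,\dots$. The condensate breaks parity, but it preserves the product of parity with an isospin rotation by $\pi$ about the third axis. This operation reverses $h$, so that
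\begin{equation}
E(p,h)=E(p,-h).\label{even}
\end{equation}
Boosts are not symmetries, and nothing requires the minimum of $E$ to lie at $p=0$. We call its position $p_0$; this is the order parameter introduced in Ref.~\cite{BCM}. The states at the minimum are stable by energy conservation. A quantization of the Skyrmion in the condensate thus has to determine $p_0$ and the dependence on $h$.

\section{Semiclassical treatment of the Skyrme model on both sides of the transition}
\label{model}

Write the chiral field as $U=\Phi_0+i\vec\tau\cdot\vec\Phi$, where $\Phi$ is a unit four-vector, and let $f\equiv f_\pi$. The Skyrme lagrangian is
\begin{equation}
{\cal L}=\tfrac12G(D_0\Phi,D_0\Phi)-\frac{f^2}{2}\,\partial_i\Phi\cdot\partial_i\Phi
-\frac{1}{4e^2}\left[(\partial_i\Phi\cdot\partial_i\Phi)^2-(\partial_i\Phi\cdot\partial_j\Phi)^2\right]+f^2m_\pi^2(\Phi_0-1),
\end{equation}
where $D_0\Phi=\dot\Phi+\mu\,(0,\hat e_3\times\vec\Phi)$ and
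\begin{equation}
G(v,v')=f^2\,v\cdot v'+\frac1{e^2}\left[(\partial_i\Phi\cdot\partial_i\Phi)\,v\cdot v'-(\partial_i\Phi\cdot v)(\partial_i\Phi\cdot v')\right].
\end{equation}
The homogeneous ground state is $\Phi=(\cos\alpha,\sin\alpha,0,0)$, with $\cos\alpha=\min(1,m_\pi^2/\mu^2)$ \cite{SS}. We measure the field from this state by setting
\begin{equation}
\Phi_0=\phi_0\cos\alpha-\phi_1\sin\alpha,\qquad\Phi_1=\phi_0\sin\alpha+\phi_1\cos\alpha,\qquad\Phi_{2,3}=\phi_{2,3}.
\end{equation}
The derivative terms keep their form, with
\begin{equation}
D_0\phi=\dot\phi+b\,(0,\hat e_3\times\vec\phi)+a\,A\phi,\qquad A\phi=(-\phi_2,\phi_0\hat e_2),\qquad a=\mu\sin\alpha,\quad b=\mu\cos\alpha .
\end{equation}
Thus $b$ is a vector chemical potential and $a$ is an axial one.

We subtract from ${\cal L}$ its ground state value and the total derivative $f^2a\dot\phi_2$. The second subtraction makes the canonical momenta vanish at infinity. It does not change the total momentum in a periodic box, where $\int\partial_i\phi_2=0$. No terms linear in $\vec\phi$ then remain, because $ab=m_\pi^2\sin\alpha$. The static quadratic terms without gradients are $-\frac12f^2\sum_c\kappa_c^2\phi_c^2$, with
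\begin{equation}
(\kappa_1^2,\kappa_2^2,\kappa_3^2)=
\begin{cases}(m_\pi^2-\mu^2,\;m_\pi^2-\mu^2,\;m_\pi^2),&\mu\le m_\pi,\\[2pt]
(a^2,\;0,\;\mu^2),&\mu\ge m_\pi .\end{cases}\label{kappa}
\end{equation}
In the condensed phase $\phi_2$ is the Goldstone field.

The small parameters are
\begin{equation}
\epsilon=\frac{\max(m_\pi,\mu)}{ef},\qquad\xi=\max(\epsilon,1/N_c).
\end{equation}
Error estimates are given in units of $ef\sim N_c^0$. No assumption is made about $N_c\epsilon$, so the order of the chiral and large $N_c$ limits \cite{CB} is left free. The case $N_c\epsilon\sim1$ is the counting of Ref.~\cite{CG}.

We expand about the hedgehog of the theory with $m_\pi=\mu=0$. As is customary, we take it to be the lowest configuration of unit baryon number, with no zero modes other than the six due to symmetry. Its mass is $M$, and its profile satisfies
\begin{equation}
(r^2F'Z_r)'=Z_t\sin2F,\qquad Z_r=f^2+\frac{2s^2}{e^2},\qquad Z_t=f^2+\frac{F'^2+s^2}{e^2},\qquad s=\frac{\sin F}{r}.\label{eom}
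\end{equation}
At large distances $F=C/r^2+{\cal O}(r^{-6})$, and the axial coupling is $g_A=8\pi f^2C/3$ \cite{ANW}. Collective coordinates $\vec X(t)$ and $R(t)\in SO(3)$ are introduced by
\begin{equation}
\phi_0=\cos F(r),\qquad\phi_c=\sin F(r)\,R_{ci}\,\hat y_i,\qquad\vec y=\vec x-\vec X,\quad r=|\vec y|.\label{ansatz}
\end{equation}
If $\vec\omega$ is the angular velocity of $R$ in isospace, then
\begin{equation}
D_0\phi=\big(0,(\vec\omega+b\hat e_3)\times\vec\phi\,\big)-\dot X_i\,\partial_i\phi+a\,A\phi .
\end{equation}

On the hedgehog, $G$ has the eigenvalue $Z_r$ along $\partial\phi/\partial F$ and the eigenvalue $Z_t$ in the two transverse directions. For $R=1$ the components of the three kinds of variation are
\begin{equation}
\begin{array}{c|cc}
&\mbox{along }\partial\phi/\partial F&\mbox{transverse}\\ \hline
(0,\vec\omega\times\vec\phi)&0&\sin F\;\vec\omega\times\hat y\\
\partial_i\phi&F'\hat y_i&s\,(\hat e_i-\hat y\,\hat y_i)\\
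A\phi&\hat y_2&\cos F\,(\hat e_2-\hat y\,\hat y_2)
\end{array}
\end{equation}
The first row is odd in $\hat y$ and the other two are even. Hence only the last two mix. The term $-f^2m_\pi^2\phi_1\sin\alpha$ is odd as well and drops out. The virial theorem shows that the translational inertia is $M$. The other diagonal terms involve
\begin{eqnarray}
\Lambda&=&\frac23\int d^3r\;Z_t\sin^2F,\qquad\qquad\sigma=f^2m_\pi^2\int d^3r\,(1-\cos F),\nonumber\\
\Lambda_A&=&\int d^3r\left[\tfrac13Z_r+\tfrac23Z_t\cos^2F-f^2\right]=\frac{2M}{3e^2f^2}-\Lambda ,
\end{eqnarray}
where the last equality again uses the virial theorem.

The mixed term can be evaluated exactly. Define the unit vector $n_i=R_{2i}$. By Eq.~(\ref{eom}) the integrand is a total derivative:
\begin{eqnarray}
\int d^3r\left[G(\partial_i\phi,A\phi)-f^2\partial_i\phi_2\right]
&=&\frac{4\pi}{3}n_i\int_0^\infty dr\left[r^2F'Z_r+rZ_t\sin2F-f^2(r^2\sin F)'\right]\nonumber\\
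&=&\frac{4\pi}{3}n_i\left[r^3F'Z_r-f^2r^2\sin F\right]_0^\infty=-4\pi f^2C\,n_i .
\end{eqnarray}
The collective lagrangian is therefore
\begin{equation}
L=-M-\sigma\cos\alpha+\tfrac12\Lambda_Aa^2+\tfrac12M\dot{\vec X}^2+g\,\vec n\cdot\dot{\vec X}+\tfrac12\Lambda(\vec\omega+b\hat e_3)^2,
\qquad g=4\pi f^2Ca=\tfrac32g_A\,\mu\sin\alpha .\label{L}
\end{equation}
The conjugate momenta are $\vec P=M\dot{\vec X}+g\vec n$ and $\vec I=\Lambda(\vec\omega+b\hat e_3)$, and we arrive at
\begin{equation}
H=M+\sigma\cos\alpha-\tfrac12\Lambda_Aa^2+\frac{(\vec P-g\vec n)^2}{2M}+\frac{\vec I^{\,2}}{2\Lambda}-bI_3 .\label{H}
\end{equation}
For odd $N_c$ the wave functions are odd under a $2\pi$ rotation. The spin is $J_i=-R_{ci}I_c$. In the condensed phase $\vec I$ generates rotations of $\vec\phi$, and it is neither the physical isospin nor conserved.

Let us estimate what has been left out. For $|\vec P|$ and $|\vec I|$ at most of order $N_c\xi$, the velocities are ${\cal O}(\xi)$ and every term of $H-M$ is ${\cal O}(N_c\xi^2)$. Add to Eq.~(\ref{ansatz}) a fluctuation $\eta$ orthogonal to the zero modes, and integrate the terms in $\dot\eta$ by parts. Since $F$ solves Eq.~(\ref{eom}), each term linear in $\eta$ contains either an acceleration or two factors taken from $\dot X,\omega,a,b,m_\pi$. The source of $\eta$ is thus ${\cal O}(N_c\xi^2)$, and it falls as $1/r^2$. It produces $\eta={\cal O}(\xi^2)$ out to distances $r\sim1/\xi$, beyond which masses or retardation take over. The resulting energy is of order
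\begin{equation}
N_c\xi^4\int^{1/\xi}\frac{d^3r}{r^2}\sim N_c\xi^3 .\label{err}
\end{equation}
Meson loops shift $M$ by a constant and correct the other coefficients by a relative amount $1/N_c\le\xi$. Equation (\ref{H}) therefore holds with an error ${\cal O}(N_c\xi^3)$, which also bounds the widths of its excited levels.

Two limits provide checks. For $\mu<m_\pi$ we have $g=0$ and $b=\mu$, and all levels are linear in $\mu$, as Ref.~\cite{CPS} requires. For $\mu>m_\pi$ and $P=0$ the levels are shifted by $-I_3\,\mu\cos\alpha$ and by isoscalar terms proportional to $m_\pi^2\cos\alpha$ and $\mu^2\sin^2\alpha$. This is the form found in Refs.~\cite{SS,BBT}.

\section{The classical soliton in the condensate}
\label{classical}

The classical ground state is the time-independent field that minimizes $W=-\int d^3x\,{\cal L}$. Equation (\ref{L}) implies that this field has momentum $g\vec n$ although it does not move. The effect does not depend on the collective approximation, as we now show.

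Consider any static solution for $\mu>m_\pi$ that approaches the condensate with a multipole expansion at infinity. No expansion in $\epsilon$ is made. The Noether current of $I_3$ is given by $\mu j_i=-G(\partial_i\phi,D_0\phi)$, and it obeys $\partial_ij_i=0$. The canonical momentum is
\begin{equation}
P_i=-\int d^3x\left[G(\partial_i\phi,D_0\phi)-f^2a\,\partial_i\phi_2\right]=\int d^3x\;\partial_k\left[\mu\,x_ij_k+f^2a\,\phi_2\,\delta_{ik}\right].
\end{equation}
Far from the soliton $\phi_1$ and $\phi_3$ are screened, $\phi_2$ is harmonic, and $\mu j_i\simeq-f^2a\,\partial_i\phi_2$. A $1/r$ term in $\phi_2$ would give a net flux of $\vec j$, so the leading behavior is $\phi_2\simeq\vec d\cdot\hat x/r^2$. The surface integral is $f^2a\oint(\phi_2-r\partial_r\phi_2)\,\hat x_i\,dS$, and therefore
\begin{equation}
\vec P=4\pi f^2\,\mu\sin\alpha\;\vec d .\label{dipole}
\end{equation}
A static Skyrmion in the condensate thus has nonzero momentum whenever its Goldstone field has a dipole moment. At leading order $\vec d=C\vec n$, which gives a second derivation of $g$. Equation (\ref{dipole}) is the counterpart of the relation between the impulse and the far field of a vortex ring \cite{JR,Pit}. Skyrmions with impulse have also been studied in two-component atomic condensates \cite{BCS}.

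The correction (\ref{err}) to the classical energy can be found in closed form. Write $W=W_0+W_2$, where $W_2$ contains the terms of order $\epsilon^2$. On the hedgehog $W_2$ takes the value
\begin{equation}
\Omega_2=\sigma\cos\alpha-\tfrac12\Lambda b^2-\tfrac12\Lambda_Aa^2 .
\end{equation}
Translations and spatial rotations leave $W_2$ invariant and generate all six zero modes. The first variation of $W_2$ is therefore orthogonal to these modes, and the linear response $\eta$ exists.

Outside the core, this variation is $f^2\kappa_c^2C\hat x_c/r^2+{\cal O}(N_c\epsilon^2r^{-4})$, where we have set $R=1$. Keeping the first term, and with no sum on $c$, we have
\begin{equation}
(-\nabla^2+\kappa_c^2)\,\eta_c=-\kappa_c^2C\,\frac{\hat x_c}{r^2},\qquad
\eta_c=C\,\frac{\hat x_c}{r^2}\left[(1+\kappa_cr)e^{-\kappa_cr}-1\right].
\end{equation}
This response is ${\cal O}(\epsilon^2)$ everywhere. Its contribution to the energy is
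\begin{equation}
\frac{f^2}{2}\kappa_c^2C^2\,\frac{4\pi}{3}\int_0^\infty\frac{dr}{r^2}\left[(1+\kappa_cr)e^{-\kappa_cr}-1\right]=-\frac{2\pi}{3}f^2C^2\kappa_c^3 .
\end{equation}
The core, the $r^{-4}$ part of the source and the short-range terms in the second variation give convergent integrals of order $N_c\epsilon^4$. A monopole field induced by the core is orthogonal to the dipole source and produces no logarithm. Terms cubic in $\eta$ are of higher order still. The classical energy is therefore
\begin{equation}
\Omega=M+\Omega_2-\frac{3g_A^2}{32\pi f^2}\times
\begin{cases}m_\pi^3+2(m_\pi^2-\mu^2)^{3/2},&\mu\le m_\pi\\[2pt]
\mu^3+(\mu^2-m_\pi^4/\mu^2)^{3/2},&\mu\ge m_\pi\end{cases}
\quad+{\cal O}(N_c\epsilon^4).\label{Omega}
\end{equation}

At $\mu=0$ this gives the known large $N_c$ nonanalytic term \cite{CB}. The first line reflects the known screening of the tail of a rotating Skyrmion \cite{DHM}. The second line extends the result into the condensate. Both lines contain a term $|\mu^2-m_\pi^2|^{3/2}$ near threshold, and its amplitude above threshold is $\sqrt2$ times its amplitude below.

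The excess isospin $-\partial\Omega/\partial\mu$ is discontinuous at threshold. To leading order it jumps from $\Lambda m_\pi$ by the amount
\begin{equation}
\frac{2\sigma}{m_\pi}+2m_\pi(\Lambda_A-\Lambda).
\end{equation}
The difference resides in a cloud of size $1/a$, much as for an impurity in a dilute Bose gas \cite{MPS}.

\section{The lightest baryon}
\label{spectrum}

We now return to Eq.~(\ref{H}) with $\mu>m_\pi$. Fix $\vec P=p\,\hat p$ and let $u_c=R_{ci}\hat p_i$. This is a unit vector, and $\vec u\cdot\vec I=-h$. Introduce the dimensionless quantities
\begin{equation}
\beta=\Lambda b,\qquad\gamma=\frac{\Lambda g^2}{M},\qquad k=\frac{\Lambda gp}{M}.
\end{equation}
The lowest energy at momentum $p$ is
\begin{equation}
E(p)=M+\sigma\cos\alpha-\tfrac12\Lambda_Aa^2+\frac{g^2}{2M}+\frac1\Lambda\left[\frac{k^2}{2\gamma}+{\cal E}(k)\right],\label{Ep}
\end{equation}
where ${\cal E}(k)$ is the lowest eigenvalue, over all helicities, of
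\begin{equation}
K(k)=\tfrac12\vec I^{\,2}-\beta I_3-k\,u_2 .
\end{equation}

At $k=0$ the eigenstates $|j,m,h\rangle$ have eigenvalues $\frac12j(j+1)-\beta m$. The lowest level has $j=m=J$. Here $J=\frac12$ for $0<\beta<\frac32$, and otherwise $J$ is the half-integer with $J<\beta<J+1$. The operator $u_2$ conserves $h$ and connects $|J,J,h\rangle$ to at most four states. The Wigner--Eckart theorem gives ${\cal E}(k)={\cal E}(0)-w_hk^2+{\cal O}(k^4)$ in the sector $h$, with
\begin{eqnarray}
2w_h&=&\frac{(J+1)^2-h^2}{(J+1)(2J+3)(J+1-\beta)}+\frac{J^2-h^2}{J(2J+1)(\beta-J)}\nonumber\\
&&+\frac{h^2}{J(J+1)^2\beta}+\frac{(J+1)^2-h^2}{(J+1)^2(2J+1)(2J+3)(J+1+\beta)} .
\end{eqnarray}
The terms come from $(j,m)=(J+1,J+1)$, $(J-1,J-1)$, $(J,J-1)$ and $(J+1,J-1)$, in that order. The second is absent for $J=\frac12$. For $J\ge\frac32$ the $h^2$ coefficient of the second term outweighs that of the third. The largest $w_h$ is therefore always the one with $|h|=\frac12$:
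\begin{equation}
w=\frac{2J+1}{8(J+1)(J+1-\beta)}+\frac{2J-1}{8J(\beta-J)}+\frac{1}{8J(J+1)^2\beta}+\frac{1}{8(J+1)^2(J+1+\beta)} .\label{w}
\end{equation}

Our main result is the following. \emph{The minimum of $E(p)$ lies at $p_0=0$ if and only if}
\begin{equation}
2\gamma w\le1 .\label{crit}
\end{equation}
\emph{As $\gamma$ increases through $1/(2w)$ at fixed $\beta$, the momentum $p_0$ leaves zero continuously, and just beyond this point the lowest states have $h=\pm\frac12$.} At the level crossings $\beta=\frac32,\frac52,\dots$, and at $\beta=0$, the degeneracy is lifted at first order in $k$. At these points $p_0>0$ for every $\gamma>0$, which agrees with Eq.~(\ref{crit}) if we set $w=\infty$.

The region (\ref{crit}) is a chain of lobes, like the Mott lobes of the mean-field Bose--Hubbard model \cite{Fisher,Oosten,Gutz}. Perturbation theory shows only that the condition is necessary. A deeper minimum at finite $p$, possibly with another helicity, could still appear earlier. We exclude this by proving that
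\begin{equation}
{\cal E}(k)>{\cal E}(0)-wk^2\qquad\mbox{for all }k\neq0 .\label{global}
\end{equation}
Together with Eq.~(\ref{Ep}), this gives the criterion. It also shows that $k=0$ is the only minimum when $2\gamma w=1$. Since $\|u_2\|=1$, all minima satisfy $k\le\gamma$, and they must tend to zero as $\gamma$ decreases to $1/(2w)$. For small $k$ the sectors are ordered by $w_h$, which fixes the helicity.

To prove Eq.~(\ref{global}), call a state even or odd according to the parity of $m-J$. The operator $u_2$ exchanges the two subspaces. Let $K_+$ and $K_-$ be the restrictions of $K(0)-{\cal E}(0)$ to the even and odd states. Let $\Pi$ project on the kernel of $K_+$, and let $\delta>0$ be a lower bound for the rest of the spectrum of $K_+$. Put $z=wk^2$. Equation (\ref{global}) is equivalent to the strict positivity of the Schur complement
\begin{equation}
S=K_-+z-k^2\,u_2(K_++z)^{-1}u_2
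\end{equation}
on the odd subspace. We use two bounds:
\begin{equation}
(K_++z)^{-1}\le\frac{\Pi}{z}+\frac{1-\Pi}{\delta+z}=\frac{1}{\delta+z}\left(1+\frac{\delta}{z}\,\Pi\right),\qquad\quad u_2\Pi u_2\le wK_- .
\end{equation}
The second holds because $\|K_-^{-1/2}u_2\Pi\|^2=\max_hw_h=w$. They give
\begin{equation}
(\delta+z)\,S\ge(\delta+z)(K_-+z)-\delta K_--\frac zw\,u_2^2=z\left[K_-+\delta-\frac{u_2^2}{w}\right]+z^2 .
\end{equation}
The momentum has dropped out of the bracket. It is enough to show that, on odd states,
\begin{equation}
w\,(K_-+\delta)\ge u_2^2 .\label{suff}
\end{equation}

Suppose first that $J\ge\frac32$, and let $t=\min(\beta-J,J+1-\beta)\le\frac12$. The levels with $m=j=J\pm1$ lie at least $t$ above the ground level. Those with $m=j$ and $|j-J|\ge2$ lie at least $1+2t$ above it. Those with $m<j$ lie at least $\beta\ge\frac32+t\ge1+2t$ above it. So $K_-\ge t$, and we may take $\delta=1+2t$. The first two terms of Eq.~(\ref{w}) give $w\ge1/[6t(1-t)]$. Hence
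\begin{equation}
w(K_-+\delta)\ge\frac{1+3t}{6t(1-t)}>1\ge u_2^2 ,
\end{equation}
where the strict inequality is $6t^2-3t+1>0$.

Now let $J=\frac12$, for which
\begin{equation}
w=\frac1{9\beta}+\frac1{6(\frac32-\beta)}+\frac1{18(\frac32+\beta)} .\label{whalf}
\end{equation}
If $t=\frac32-\beta\le\frac14$, we again have $K_-\ge t$ and $\delta=1+2t$. Then $w(K_-+\delta)\ge(1+3t)/(6t)>1$.

There remains the range $0<\beta<\frac54$, in which $\delta=\frac32$. Here the bound $u_2^2\le1$ is too weak, and we use $u_2^2\le1-u_3^2$ instead. The right side commutes with $I_3$, so each sector of given $m$ and $h$ can be treated separately. In such a sector, let
\begin{equation}
j_0=\max(|m|,|h|),\qquad Q=\vec I^{\,2}-j_0(j_0+1)\ge0,\qquad K_-=K_{\min}+\tfrac12Q,
\end{equation}
where $K_{\min}$ is the lowest value of $K_-$ in the sector. We need
\begin{equation}
w\left(K_{\min}+\tfrac32\right)+\tfrac12wQ+u_3^2\ge1 .\label{need}
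\end{equation}
The Cauchy--Schwarz inequality applied to the first two terms of Eq.~(\ref{whalf}) gives $\frac32w\ge(\frac13+\frac1{\sqrt6})^2$, so $w>\frac13$. This settles every sector with $K_{\min}\ge\frac32$. The only other odd sectors have $(j_0,m)=(\frac12,-\frac12)$ with $K_{\min}=\beta$, or $(j_0,m)=(\frac32,\frac32)$ with $K_{\min}=\frac32-\beta$.

For these we use an uncertainty relation. With $x=u_3$, write the wave function as $\sqrt\rho\,\psi(x)$, where $\rho=(1-x)^{|m+h|}(1+x)^{|m-h|}$. Then $Q$ is the Jacobi operator, and $\langle Q\rangle=\int\rho\,(1-x^2)|\psi'|^2dx$. Take $q=\nu x+q_0$ with $\nu>0$, and expand
\begin{equation}
\int_{-1}^1\rho\,(1-x^2)\,|\psi'+q\psi|^2\,dx\ge0 .
\end{equation}
Integrating the cross term by parts and using $(1-x^2)q^2\le q^2$, we find
\begin{equation}
Q\ge\nu(1-x^2)+q\left[\ell-(2j_0+2)x\right]-q^2,\qquad\ell=|m-h|-|m+h| .
\end{equation}
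The choice $q_0=\nu\ell/(2j_0+2+2\nu)$ removes the term linear in $x$ and makes $q_0\ell-q_0^2\ge0$. Thus
\begin{equation}
Q+\nu\,(2j_0+3+\nu)\,u_3^2\ge\nu .
\end{equation}
Set $\nu=2c/w$, with $c=\frac2{11}$ for $j_0=\frac12$ and $c=\frac17$ for $j_0=\frac32$. Since $\nu<6c$, the product $c(2j_0+3+\nu)$ is less than $\frac{112}{121}$ in the first case and $\frac{48}{49}$ in the second. It follows that $\frac12wQ+u_3^2\ge c$.

Finally, put $\tau=\beta/(\frac32-\beta)$. Equation (\ref{whalf}) gives
\begin{eqnarray}
w\left(\beta+\tfrac32\right)&=&\frac49+\frac\tau3+\frac1{9\tau}\;\ge\;\frac49+\frac2{\sqrt{27}}\;>\;\frac9{11},\nonumber\\
w\,(3-\beta)&=&\frac49+\frac\tau6+\frac2{9\tau}+\frac{3-\beta}{27+18\beta}\;\ge\;\frac49+\frac2{\sqrt{27}}+\frac7{198}\;>\;\frac67 .
\end{eqnarray}
In both cases $w(K_{\min}+\frac32)>1-c$. This establishes Eq.~(\ref{need}) and completes the proof.

Let us apply the result to the physical ordering $m_\pi<\Delta$, where $\Delta\equiv M_\Delta-M_N=3/(2\Lambda)$. Since $b\le m_\pi$, we have $J=\frac12$ for every $\mu$. The lightest baryon is then a nucleon at rest precisely as long as
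\begin{equation}
\frac{g_A^2}{2M}\left(\mu^2-b^2\right)\left[\frac1b+\frac{3}{2(\Delta-b)}+\frac1{2(\Delta+b)}\right]\le1,\qquad b=\frac{m_\pi^2}{\mu} .\label{phys}
\end{equation}
Each of the three terms on the left increases with $\mu$. For the second this follows by writing
\begin{equation}
\frac{\mu^2-b^2}{\Delta-b}=\frac{m_\pi-b}{\Delta-b}\cdot\frac{(m_\pi+b)(m_\pi^2+b^2)}{b^2},
\end{equation}
in which both factors decrease with $b$. There is therefore a single critical chemical potential. Keeping only the first term gives $g_A^2(\mu^4-m_\pi^4)=2Mm_\pi^2\mu$. This is the condition of Ref.~\cite{BCM}, apart from a recoil correction of relative size $b/2M$. The other two terms are due to the $\Delta$, and for $m_\pi\sim\Delta$ they are of the same order as the first.

Consider next the limit $N_c\to\infty$ at fixed $\mu>m_\pi$. Here $\beta\sim N_c$ and $\gamma\sim N_c^2$, while $w>\frac13$ always, so Eq.~(\ref{crit}) fails by a wide margin. Write $\vec u=(-\cos\chi\sin\theta,\cos\chi\cos\theta,\sin\chi)$, so that $I_3=-i\partial_\theta$. The Hamiltonian of the symmetric top can be rearranged as
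\begin{equation}
K+\frac{\beta^2}2=\frac12\left[-\frac1{\cos\chi}\partial_\chi\cos\chi\,\partial_\chi+\frac{(I_3-\beta+Y\sin\chi)^2}{\cos^2\chi}\right]+\frac{Y^2}{2}-k\cos\chi\cos\theta,\qquad Y=h+\beta\sin\chi .\label{top}
\end{equation}
The bracket is a nonnegative operator. Consequently
\begin{equation}
E(p,h)-M-\Omega_2\ge\frac{(p-g)^2}{2M}+\frac1\Lambda\min_{\vec u}\left[\tfrac12Y^2+k(1-u_2)\right].
\end{equation}
States within ${\cal O}(N_c^0)$ of $M+\Omega_2$ must therefore have $p-g$ and $h$ of order $N_c^{1/2}$ at most.

In this range $K/N_c^2$ is a semiclassical operator with $\hbar=1/N_c$. Its potential has a single nondegenerate minimum near $\chi=\theta=0$. The constant $\beta$ in $I_3-\beta$ can be gauged away near the minimum, with exponentially small error. The lowest eigenvalue of $K$ then has the standard expansion \cite{DS}
\begin{equation}
N_c^2\sum_{n\ge0}N_c^{-n}\,\varepsilon_n(h/N_c),
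\end{equation}
with coefficients that are smooth in $h/N_c$ and even by Eq.~(\ref{even}). The leading dependence on $h$ thus comes from the classical minimum alone. To quadratic order the potential in Eq.~(\ref{top}) is $-k+\frac12(h+\beta\chi)^2+\frac12k(\chi^2+\theta^2)$. It has frequencies $\sqrt k$ and $\sqrt{k+\beta^2}$, and its minimum is $-k+h^2k/[2(k+\beta^2)]$.

Minimizing over $k$ gives $k=\gamma+{\cal O}(N_c)$. If $E_h$ denotes the bottom of the band of helicity $h$, we obtain
\begin{eqnarray}
p_0&=&\tfrac32g_A\sqrt{\mu^2-m_\pi^4/\mu^2}+{\cal O}(N_c^0),\nonumber\\
E_{1/2}&=&M+\Omega_2+\tfrac12(\omega_1+\omega_2)+{\cal O}(N_c^{-1}),\nonumber\\
E_h-E_{1/2}&=&\frac{h^2-\frac14}{2\Lambda_*}\left[1+{\cal O}(N_c^{-1})\right],\label{band}
\end{eqnarray}
where
\begin{equation}
\omega_1^2=\frac{g^2}{M\Lambda},\qquad\omega_2^2=\omega_1^2+b^2,\qquad
\Lambda_*=\Lambda\,\frac{\omega_2^2}{\omega_1^2}=\Lambda\left(1+\frac{4M\Lambda}{9g_A^2}\cot^2\alpha\right).
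\end{equation}
\emph{The lightest baryon at large $N_c$ is thus a helicity $\pm\frac12$ doublet with momentum of order $N_c$ and zero group velocity.} Above it lie a helicity band with spacings of order $1/N_c$ and two vibrations with frequencies $\omega_{1,2}$ of order $N_c^0$. Classically the soliton has a spin $\Lambda m_\pi^2/\mu$ perpendicular to its momentum, which is why a large spin is compatible with a small helicity.

\section{Discussion}

The conclusion of Ref.~\cite{CPS} changes in an interesting way at the transition. Below it, the soliton at fixed $\mu$ represents states with $I=J\sim N_c$, and it fails for the nucleon. Above it, isospin is not a quantum number and only one component of the spin is. The same soliton now represents the states of lowest helicity, and the nonlinear function (\ref{Omega}) is their true energy at leading order in $N_c$. The Hamiltonian (\ref{H}) connects the two situations. It also covers the physical ordering of scales, where no single classical configuration is adequate.

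The change in the ground state affects the force between baryons. At the bottom of the band, the velocity $(\vec P-g\vec n)/M=\partial H/\partial\vec P$ has no matrix elements within the ground level. There the Goldstone dipole $C\vec n$ equals $\vec P/(4\pi f^2a)$, so Eq.~(\ref{dipole}) holds for the quantum states as well. A Skyrmion acts as a point dipole source for its far field \cite{Schroers}, and the interaction energy of two such sources is $-4\pi f^2(\vec d_1\cdot\nabla)(\vec d_2\cdot\hat r/r^2)$. At large separation this gives
\begin{equation}
V=-\frac{\vec P_1\cdot\vec P_2-3(\vec P_1\cdot\hat r)(\vec P_2\cdot\hat r)}{4\pi f^2\mu^2\sin^2\alpha\;r^3} .
\end{equation}
The $1/r^7$ law of Ref.~\cite{JH} therefore describes the lightest baryons only while Eq.~(\ref{crit}) holds. Beyond that point one-phonon exchange dominates.

As an illustration, insert $M=939$ MeV, $\Delta=293$ MeV, $m_\pi=138$ MeV and $g_A=1.27$ in Eq.~(\ref{phys}). Equality is reached at $\mu\approx245$ MeV, compared with about 285 MeV when the $\Delta$ is omitted. This number is only indicative. Corrections of relative order $\xi$ can be sizable at $N_c=3$, and the $\pi N\Delta$ coupling has been given its large $N_c$ value.

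The limits of the analysis should be kept in mind. The error (\ref{err}) is small compared with the rotational spacing when $N_c^2\xi^3\ll1$. This condition includes the regime $m_\pi\sim\mu\sim\Delta$, and it is needed if the individual lobes of Eq.~(\ref{crit}) are to be resolved in the field theory. If instead $N_c\to\infty$ at fixed small $\epsilon$ and fixed $\alpha>0$, the neglected terms change the coefficients in Eq.~(\ref{band}) by relative amounts that vanish with $\epsilon$. They cannot displace the center of the helicity band, which is fixed by Eq.~(\ref{even}).

We have shown that the lowest helicity is $\pm\frac12$ near the onset and at large $N_c$, but we have not proved this for all intermediate values of $\gamma$. Finally, for $\mu$ comparable to $ef$ only Eq.~(\ref{dipole}) remains available, and the deformed soliton would have to be found numerically. For $\mu>ef$ the static functional of Skyrme-type models develops an instability of its own \cite{HJSS}, and the model would have to be modified.

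\end{document}
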